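\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{question}{Question}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak A}
\newcommand{\HH}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\KH}{\mathcal K(\mathcal H)}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Bounded factorization and reflexivity]{Bounded factorization, logmodularity and reflexivity of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47L35, 47L30; Secondary 47A15, 47A68}
\keywords{logmodular algebra, transitive algebra, partial factorization, nest algebra, reflexivity}

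\begin{abstract}
Let $\A$ be a unital norm closed algebra of operators on a separable infinite dimensional Hilbert space $\HH$. Suppose that there is a constant $c$ such that every invertible operator $S$ admits $A,B\in\A$ with $BA=I$ and $\|SA\|\,\|BS^{-1}\|\le c$. We prove that $\Lat\A$ is a nest and that $\A$ contains every compact operator of the corresponding nest algebra. The same holds if $\A$ has the right partial factorization property. It follows that a $\sigma$-weakly closed unital subalgebra of $\BH$ is logmodular if and only if it is a nest algebra. These results extend a recent theorem of Jia and Ji, which requires exact partial factorization and closedness in the weak operator topology.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\HH$ is a separable infinite dimensional complex Hilbert space and $\BH$ is the algebra of bounded operators on it. The transitive algebra problem asks whether $\BH$ is the only weakly closed unital algebra on $\HH$ without a nontrivial invariant subspace. A negative answer has recently been announced in \cite{oai}. It is therefore natural to look for conditions under which an algebra is determined by its invariant subspaces, and factorization of positive operators is one source of such conditions.

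For a unital subalgebra $\A$ of $\BH$, put $\A^{-1}=\{A: A,A^{-1}\in\A\}$. The algebra $\A$ is \emph{logmodular} if $\{A^*A:A\in\A^{-1}\}$ is norm dense in the set of positive invertible operators, and it has the \emph{factorization property} if the two sets are equal (cf.\ \cite{hof,ble}). Juschenko \cite{jus} proved a conjecture of Paulsen and Raghupathi \cite{pau} by showing that the logmodular subalgebras of a full matrix algebra are the block upper triangular ones. Bhat and Kumar \cite{bha} showed that the invariant subspaces of a logmodular subalgebra of $\BH$ form a nest, so that a \emph{reflexive} logmodular algebra is a nest algebra. They asked whether weakly closed algebras with the factorization property are reflexive \cite[Question 6.3]{bha}. Jia and Ji answered this under the following weaker hypothesis.

\begin{definition}[\cite{pit}]
The algebra $\A$ has the \emph{left} (resp.\ \emph{right}) \emph{partial factorization property} if to each invertible $S\in\BH$ there corresponds an isometry (resp.\ a co-isometry) $U$ for which $S^{-1}U$ and $U^*S$ belong to $\A$.
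\end{definition}

Their result \cite[Theorem 3.1]{jia} says that a unital algebra which is closed in the weak operator topology and has either property is a nest algebra. It cannot reach all nest algebras. Indeed, Ji and Sun \cite{sun} proved that a nest algebra has the left (resp.\ right) partial factorization property if and only if its nest is atomic (resp.\ countable); see also Larson \cite{lar}. On the other hand, the similarity theorem implies that every nest algebra is logmodular. This leaves the following question.

\begin{question}\label{q1}
Is every $\sigma$-weakly closed logmodular subalgebra of $\BH$ a nest algebra? In particular, is $\BH$ the only transitive one?
\end{question}

We answer both parts affirmatively. In fact the error in the factorization need not be small. It only has to be bounded.

\begin{definition}\label{d2}
For a unital subalgebra $\A$ of $\BH$, let
\[
\kappa(\A)=\sup_{S}\ \inf\bigl\{\|SA\|\,\|BS^{-1}\| : A,B\in\A,\ BA=I\bigr\},
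\]
where $S$ runs over the invertible operators on $\HH$. We say that $\A$ has the \emph{bounded left factorization property} if $\kappa(\A)<\infty$.
\end{definition}

Clearly $\kappa(\A)\ge1$. The left partial factorization property gives $\kappa(\A)=1$: take $A=S^{-1}U$ and $B=U^*S$. So does logmodularity. Indeed, if $B_n\in\A^{-1}$ and $B_n^*B_n\to S^*S$, then $\|B_nS^{-1}\|\to1$ and $\|SB_n^{-1}\|\to1$.

Our main result is Theorem \ref{main}. \emph{If $\A$ is norm closed and has either the bounded left factorization property or the right partial factorization property, then $\Lat\A$ is a nest and $\A$ contains all compact operators in $\Alg\Lat\A$. If $\A$ is also $\sigma$-weakly closed, then $\A=\Alg\Lat\A$.} This contains both halves of the theorem of Jia and Ji. For $\sigma$-weakly closed algebras, the condition $\kappa(\A)<\infty$ is necessary as well as sufficient (Corollary \ref{c1}). Two examples at the end show that norm closedness does not give equality, and that the right partial factorization property cannot be relaxed in the way the left one can.

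We use two ideas from earlier work: the fixed point argument of Lomonosov \cite{lom}, and the positive selfadjoint operator $Q$ which Jia and Ji \cite[Section 2]{jia} attach to a functional vanishing on the compact operators of an atom. Their proof compares point spectra, and these do not survive approximation. We show instead that a similarity can open an arbitrarily wide gap in the spectrum of $Q$ (Lemma \ref{gap}). A separate argument (Lemma \ref{corner}) handles the continuous part of the nest, which does not occur in \cite{jia}.

We fix some notation. The projection onto a closed subspace $M$ is $P_M$, and $[\mathcal S]$ is the closed linear span of $\mathcal S$. The compact operators are denoted by $\KH$, the essential norm by $\|\cdot\|_{\mathrm e}$, and $x\otimes y$ is the operator $z\mapsto\langle z,y\rangle x$. We write $\Lat\A$ for the lattice of closed invariant subspaces of $\A$, and $\Alg\mathcal L$ for the algebra of operators leaving each member of $\mathcal L$ invariant. When $\kappa(\A)<\infty$, we fix $C>\kappa(\A)^{1/2}$. After rescaling $A$ and $B$ in Definition \ref{d2}, we get for each invertible $S$ operators $U=SA$ and $V=BS^{-1}$ such that
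\begin{equation}\label{UV}
S^{-1}U\in\A,\qquad VS\in\A,\qquad VU=I,\qquad \|U\|,\|V\|\le C.
\end{equation}

\section{Transitive algebras with the bounded left factorization property}

In this section we settle the second part of Question \ref{q1}. With a view to Section 3, we work with a compression of the algebra to the difference of two invariant subspaces. We begin with some notation and five lemmas.

Let $\A$ be a unital norm closed subalgebra of $\BH$. Fix $N_0\subsetneq N_1$ in $\Lat\A$, and put
\[
E=N_1\ominus N_0,\qquad \mathfrak B=\Alg\{N_0,N_1\},\qquad
\mathfrak D=\mathcal B(N_0)\oplus\mathcal B(E)\oplus\mathcal B(N_1^\perp).
\]
For $X\in\mathfrak B$, let $\Phi(X)=X'\oplus X_E\oplus X''$ be its block diagonal part. Then $\Phi:\mathfrak B\to\mathfrak D$ is a unital contractive homomorphism. Let $\mathcal J$ be the ideal $0\oplus\mathcal K(E)\oplus0$ of $\mathfrak D$, and set
\[
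p(X)=\|\Phi(X)+\mathcal J\|=\max\{\|X'\|,\|X_E\|_{\mathrm e},\|X''\|\}.
\]
Let $\mathcal G$ be the group of invertible elements of $\mathfrak D$ that are the identity on $E^\perp$.

Let $\rho$ be a unital $*$-representation of $\mathfrak D$ on a Hilbert space $\mathfrak H$ with $\rho(\mathcal J)=0$. The formula
\[
\widehat X=X_E\oplus\rho(\Phi(X))
\]
defines a contractive representation of $\mathfrak B$ on $E\oplus\mathfrak H$, which preserves adjoints on $\mathfrak D$. We call a closed subspace $L\subseteq E\oplus\mathfrak H$ \emph{admissible} if
\[
\mathcal D_L=\{u\in E: u\oplus h\in L\text{ for some }h\in\mathfrak H\}
\]
is dense in $E$. In that case let $\mathfrak M=\{h:0\oplus h\in L\}$. Then $L\cap(E\oplus\mathfrak M^\perp)$ is the graph of a closed operator $T_L$ with domain $\mathcal D_L$, and $L$ is the orthogonal sum of this graph and $0\oplus\mathfrak M$. The operator $Q_L=T_L^*T_L$ is positive and selfadjoint on $E$, and its quadratic form is
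\begin{equation}\label{form}
q_L(u)=\inf\{\|h\|^2:u\oplus h\in L\},\qquad u\in E.
\end{equation}
Thus $q_L(u)=\|T_Lu\|^2=\|Q_L^{1/2}u\|^2$ on $\mathcal D_L$, and $q_L(u)=\infty$ elsewhere. The description of $L$ also shows that
\begin{equation}\label{graph}
Q_Lu=v\iff u\oplus h\in L\text{ and }(-v)\oplus h\in L^\perp\text{ for some }h\in\mathfrak H.
\end{equation}
For $S\in\mathcal G$, the subspace $L^S=\widehat S(L)$ is again admissible.

\begin{lemma}\label{crit}
Let $L$ be admissible and $0<a<b$. Suppose that $E=E_-+E_+$, where $E_\pm$ are linear subspaces with $q_L(u)\le a\|u\|^2$ on $E_-$ and $q_L(u)\ge b\|u\|^2$ on $E_+$. Then $\sigma(Q_L)\cap(a,b)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\in\sigma(Q_L)\cap(a,b)$, and put $d=\min\{b-\lambda,\lambda-a\}$. Choose a unit vector $u$ in the domain of $Q_L$ with $\|(Q_L-\lambda)u\|<d/2$. Write $u=u_++u_-$ with $u_\pm\in E_\pm$, and put $s=\|u_+\|+\|u_-\|\ge1$. Since $u,u_-\in\mathcal D_L$, also $u_+\in\mathcal D_L$. Hence
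\begin{align*}
\frac{ds}2&>\operatorname{Re}\langle(Q_L-\lambda)u,u_+-u_-\rangle\\
&=\bigl(q_L(u_+)-\lambda\|u_+\|^2\bigr)-\bigl(q_L(u_-)-\lambda\|u_-\|^2\bigr)\\
&\ge d\bigl(\|u_+\|^2+\|u_-\|^2\bigr)\ge\frac{ds^2}2,
\end{align*}
which contradicts $s\ge1$.
\end{proof}

\begin{lemma}\label{null}
Let $L$ be admissible and let $F\subseteq E$ be an infinite dimensional closed subspace. There is a closed subspace $G\subseteq F$, of infinite dimension and infinite codimension in $F$, with the following property. If $S\in\mathcal G$ satisfies $P_{G^\perp}S=P_{G^\perp}$ and $\|SP_{G^\perp}\|\le\sqrt2$, then
\begin{equation}\label{two}
q_L(u)\le q_{L^S}(Su)\le2q_L(u),\qquad u\in E.
\end{equation}
\end{lemma}

\begin{proof}
Take an orthonormal basis $(f_n)$ of $F$ and an uncountable family $(I_\alpha)$ of infinite subsets of $\mathbb N$ with pairwise finite intersections. Put $G_\alpha=[f_n:n\in I_\alpha]$. Since $\rho(\mathcal J)=0$, the projections $\rho(P_{G_\alpha})$ are mutually orthogonal. So each vector of $\mathfrak H$ is annihilated by all but countably many of them. The range of $T_L$ is separable, by the polar decomposition. Hence $\rho(P_G)T_L=0$ for some $G=G_\alpha$, and this $G$ has infinite dimension and codimension in $F$.

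If $u\notin\mathcal D_L$, all terms in \eqref{two} are infinite. Let $u\in\mathcal D_L$ and $h_0=T_Lu$, so that $\rho(P_{G^\perp})h_0=h_0$. By \eqref{form},
\[
q_{L^S}(Su)=\inf\{\|\rho(S)h\|^2:u\oplus h\in L\}.
\]
The upper estimate follows from $\|\rho(S)h_0\|=\|\rho(SP_{G^\perp})h_0\|\le\sqrt2\|h_0\|$. If $u\oplus h\in L$, then $h-h_0\in\mathfrak M$ is orthogonal to $h_0$. Therefore
\[
\|h_0\|^2=\langle h,h_0\rangle=\langle\rho(P_{G^\perp})h,h_0\rangle
=\langle\rho(P_{G^\perp})\rho(S)h,h_0\rangle\le\|\rho(S)h\|\,\|h_0\|.
\]
This gives the lower estimate.
\end{proof}

The next lemma is the main step. No algebra is involved in it.

\begin{lemma}\label{gap}
Let $L$ be admissible and $0<a<b$. Then $\sigma(Q_{L^S})\cap(a,b)=\emptyset$ for some $S\in\mathcal G$.
\end{lemma}

\begin{proof}
We prove the following assertion for every admissible $L$: if $\beta\ge a$ and $\sigma(Q_L)\cap(a,\beta)=\emptyset$, then there is $S\in\mathcal G$ with
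\begin{equation}\label{step}
\sigma(Q_{L^S})\cap(a,\beta+a/4)=\emptyset.
\end{equation}
The hypothesis is vacuous for $\beta=a$, and $(L^{S_1})^{S_2}=L^{S_2S_1}$. So finitely many applications of the assertion prove the lemma.

Let $K_1$ and $F$ be the spectral subspaces of $Q_L$ for $[0,a]$ and $(a,2\beta]$, respectively. Note that $q_L(u)\ge\beta\|u\|^2$ on $E\ominus K_1$.

Suppose first that $\dim F<\infty$, and put $S=I-\frac12P_F$. Then $\rho(S)=I$, so $Q_{L^S}$ equals $4Q_L$ on $F$ and $Q_L$ on $E\ominus F$. Its spectrum misses $(a,2\beta)$, and \eqref{step} holds.

Now suppose that $\dim F=\infty$, and take $G\subseteq F$ from Lemma \ref{null}. The space $K_2=E\ominus(K_1\oplus G)$ is infinite dimensional. Write $G=G_1\oplus G_2$ with $\dim G_j=\dim K_j$, and choose unitaries $J_j:K_j\to G_j$. Put $\gamma_1=1/\sqrt2$ and $\gamma_2=2\sqrt{\beta/a}$. Write vectors of $E$ as $v=u_1+u_2+w_1+w_2$ with $u_j\in K_j$ and $w_j\in G_j$, and define $S\in\mathcal G$ by
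\[
Sv=u_1+u_2+(J_1u_1+\gamma_1w_1)+(J_2u_2+\gamma_2w_2).
\]
Then $P_{G^\perp}S=P_{G^\perp}$ and $\|SP_{G^\perp}\|\le\sqrt2$, so \eqref{two} applies. Consider the subspaces
\[
Z_+=\{v\in E:w_j=-\gamma_j^{-1}J_ju_j\text{ for }j=1,2\},\qquad Z_-=K_1\oplus G_2.
\]
The projection of $Z_+$ to $E\ominus Z_-=K_2\oplus G_1$ is onto, so $Z_++Z_-=E$.

For $v\in Z_+$ we have $Sv=u_1+u_2$. Since $K_1$ reduces $Q_L$,
\begin{align*}
q_{L^S}(Sv)\ge q_L(v)&\ge\beta\bigl(\|u_2\|^2+\|w_1\|^2+\|w_2\|^2\bigr)\\
&=2\beta\|u_1\|^2+\Bigl(\beta+\frac a4\Bigr)\|u_2\|^2\ge\Bigl(\beta+\frac a4\Bigr)\|Sv\|^2.
\end{align*}
For $v=u_1+w_2\in Z_-$ we have $\|Sv\|^2=2\|u_1\|^2+(4\beta/a)\|w_2\|^2$. Since $w_2\in F$,
\[
q_{L^S}(Sv)\le2q_L(v)\le2a\|u_1\|^2+4\beta\|w_2\|^2=a\|Sv\|^2.
\]
Lemma \ref{crit}, applied to $L^S$ and $E_\pm=S(Z_\pm)$, gives \eqref{step}.
\end{proof}

\begin{lemma}\label{split}
Suppose that $\A$ has the bounded left or the right partial factorization property. If $L$ is admissible and invariant under $\widehat A$ for all $A\in\A$, then $E\oplus0\subseteq L$.
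\end{lemma}

\begin{proof}
It is enough to show that $Q_L=0$, since then $T_L$ is the zero operator on all of $E$. Assume that $Q_L\ne0$.

Suppose that $\kappa(\A)<\infty$. Choose $\lambda>0$ in $\sigma(Q_L)$. Let $F$ be the spectral subspace of $Q_L$ for $[\lambda/2,2\lambda]$, and let $u\in F$ be a unit vector. Given $0<\varepsilon<1$, put $a=\varepsilon^2\lambda/2$ and $b=2\lambda/\varepsilon^2$. Take $S$ from Lemma \ref{gap} and $U,V$ from \eqref{UV}. Then $U\in S\A$ and $V\in\A S^{-1}$. So $U,V\in\mathfrak B$, and
\[
\widehat U(L)\subseteq L^S,\qquad \widehat V(L^S)\subseteq L,\qquad V_EU_E=I.
\]
By \eqref{form}, for all $v\in E$,
\[
q_{L^S}(U_Ev)\le C^2q_L(v),\qquad q_L(V_Ev)\le C^2q_{L^S}(v).
\]
Write $U_Eu=v_-+v_+$ along the spectral subspaces of $Q_{L^S}$ for $[0,a]$ and $[b,\infty)$. Then
\[
b\|v_+\|^2\le q_{L^S}(U_Eu)\le2C^2\lambda,\qquad
\frac\lambda2\|P_FV_Ev_-\|^2\le q_L(V_Ev_-)\le C^2a\|v_-\|^2\le C^4a.
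\]
Thus $\|v_+\|\le C\varepsilon$ and $\|P_FV_Ev_-\|\le C^2\varepsilon$. It follows that $1=\|P_FV_E(v_-+v_+)\|\le2C^2\varepsilon$, which is false for small $\varepsilon$.

Suppose next that $\A$ has the right partial factorization property. Here we use eigenvalues, as in \cite{jia}. Choose $u$ and $v=Q_Lu$ with $\langle v,u\rangle>0$, and take $h$ as in \eqref{graph}. For any $\lambda>0$, the operator
\[
P=I-\frac{u\otimes u}{\|u\|^2}+\frac{v\otimes v}{\lambda\langle v,u\rangle}
\]
is a positive injective finite rank perturbation of $I$, hence invertible, and $v=\lambda Pu$. Put $S=P^{1/2}\in\mathcal G$. Then $\rho(S)=I$ and $(L^S)^\perp=\widehat S^{-1}(L^\perp)$, so
\[
Su\oplus h\in L^S,\qquad(-\lambda Su)\oplus h\in(L^S)^\perp.
\]
Let $U$ be a co-isometry with $S^{-1}U,U^*S\in\A$. Both $U$ and $U^*$ lie in $\mathfrak B$, so $U\in\mathfrak D$. Moreover $\widehat U^*(L^S)\subseteq L$ and $\widehat U(L)\subseteq L^S$. The latter means that $\widehat U^*$ maps $(L^S)^\perp$ into $L^\perp$. By \eqref{graph}, the nonzero vector $U^*Su$ is an eigenvector of $Q_L$ with eigenvalue $\lambda$. So $Q_L$ has uncountably many eigenvalues, which is impossible on a separable space.
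\end{proof}

Put $\A_E=\{A_E:A\in\A\}$. This is a unital algebra on $E$.

\begin{lemma}\label{dense}
Suppose that $\A$ has the bounded left or the right partial factorization property and that $\A_E$ is transitive. For every nonzero $x\in E$ and every $\varepsilon>0$, the set $\{A_Ex:A\in\A,\ p(A)<\varepsilon\}$ is dense in $E$.
\end{lemma}

\begin{proof}
The set is convex and balanced. If it is not dense, the separation theorem gives a nonzero $y\in E$ with
\[
|\langle A_Ex,y\rangle|\le p(A),\qquad A\in\A.
\]
By the Hahn--Banach theorem, $\Phi(A)+\mathcal J\mapsto\langle A_Ex,y\rangle$ extends to a bounded functional on $\mathfrak D/\mathcal J$. Every bounded functional on a unital $C^*$-algebra is a matrix coefficient of a unital $*$-representation. Hence there are a representation $\rho$ as above and $\xi,\eta\in\mathfrak H$ such that
\[
\langle A_Ex,y\rangle=\langle\rho(\Phi(A))\xi,\eta\rangle,\qquad A\in\A.
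\]
The subspace $L=[\widehat A(x\oplus\xi):A\in\A]$ is invariant under every $\widehat A$, and it is admissible because $\A_E$ is transitive. It is orthogonal to $y\oplus(-\eta)$. But $y\oplus0\in L$ by Lemma \ref{split}, so $y=0$, a contradiction.
\end{proof}

\begin{theorem}\label{atom}
Suppose that $\A$ has the bounded left or the right partial factorization property and that $\A_E$ is transitive. Then $\A$ contains a rank one operator $Y$ with $Y_E\ne0$.
\end{theorem}

\begin{proof}
We first apply Lomonosov's argument \cite{lom}, in the relative form of \cite[Lemma 2.1]{jia}. Fix $u_0\in E$ of norm $2$, and give the ball $\Delta=\{u\in E:\|u-u_0\|\le1\}$ the weak topology. It is compact and convex, and $0\notin\Delta$. For $u\in\Delta$, Lemma \ref{dense} gives $A(u)\in\A$ with
\[
p(A(u))<\tfrac18,\qquad\|A(u)_Eu-u_0\|<\tfrac12.
\]
Now $A(u)_E$ is a compact operator plus an operator of norm less than $\frac18$, and $\Delta$ has diameter $2$. So $\|A(u)_E(v-u)\|<\frac12$, and hence $A(u)_Ev\in\Delta$, for all $v$ in a neighborhood $O_u$ of $u$ in $\Delta$. Choose a finite subcover $O_{u_1},\dots,O_{u_m}$ and a subordinate partition of unity $\alpha_1,\dots,\alpha_m$. The map $v\mapsto\sum_i\alpha_i(v)A(u_i)_Ev$ is a continuous self-map of $\Delta$. By the Schauder--Tychonoff theorem it has a fixed point $v_0$. Then $A=\sum_i\alpha_i(v_0)A(u_i)\in\A$ satisfies
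\[
p(A)<\tfrac18,\qquad A_Ev_0=v_0\ne0.
\]

The operator $A$ is block triangular, and its diagonal blocks have essential norm less than $\frac18$. So its essential spectrum lies in $\{|z|\le\frac18\}$, and outside this disc $\sigma(A)$ consists of isolated points with finite rank Riesz idempotents. Let $\Gamma$ be a circle about $1$, of radius less than $\frac12$, which avoids $\sigma(A)$. It lies in the unbounded component of the resolvent set. Hence $(z-A)^{-1}\in\A$ on $\Gamma$, and
\[
R=\frac1{2\pi i}\int_\Gamma(z-A)^{-1}\,dz
\]
is a finite rank idempotent in $\A$. Applying $\Phi$ under the integral, we find that $R'=0$, $R''=0$ and $R_Ev_0=v_0$.

Since $\A_E$ is transitive, the algebra $R_E\A_ER_E$ is transitive on the nonzero finite dimensional space $R_E(E)$. By Burnside's theorem, there is $X\in\A$ such that $Y=RXR\in\A$ has $Y_E$ of rank one. From $R''=0$ we get $R(\HH)\subseteq N_1$, and from $R'=0$ we get $R(\HH)\cap N_0=\{0\}$. Thus $P_E$ is injective on $R(\HH)$, which contains $Y(\HH)$. Finally,
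\[
P_EY(\HH)=P_EYR(\HH)\subseteq P_EY(N_1)=Y_E(E).
\]
So $Y$ has rank one.
\end{proof}

We can now answer the second part of Question \ref{q1}.

\begin{corollary}
Let $\A$ be a unital norm closed transitive subalgebra of $\BH$ with the bounded left or the right partial factorization property. Then $\KH\subseteq\A$. In particular, $\BH$ is the only $\sigma$-weakly closed transitive logmodular algebra on $\HH$.
\end{corollary}

\begin{proof}
Theorem \ref{atom}, with $E=\HH$, gives a nonzero $x_0\otimes y_0\in\A$. Then $Ax_0\otimes B^*y_0\in\A$ for all $A,B\in\A$. Since $\A$ and $\A^*$ are transitive, $\A$ contains every rank one operator.
\end{proof}

\section{Reflexivity of operator algebras with the bounded left factorization property}

A \emph{nest} is a totally ordered complete lattice $\mathcal N$ of closed subspaces which contains $\{0\}$ and $\HH$. For nonzero $N\in\mathcal N$, put $N_-=\bigvee\{M\in\mathcal N:M\subsetneq N\}$. We use the following results of Ringrose and Erdos (see \cite{erd} and \cite[Chapter 3]{dav}).
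\begin{itemize}
\item[(a)] A nonzero operator $x\otimes y$ lies in $\Alg\mathcal N$ if and only if $x\in N$ and $y\perp N_-$ for some nonzero $N\in\mathcal N$.
\item[(b)] The linear span of these operators is norm dense in $\Alg\mathcal N\cap\KH$ and $\sigma$-weakly dense in $\Alg\mathcal N$.
\end{itemize}

The first lemma is known for logmodular algebras \cite{bha} and for algebras with partial factorization (see \cite[Section 3]{jia}). As in \cite{bha}, the proof rests on the geometry of two subspaces.

\begin{lemma}\label{nest}
If $\A$ has the bounded left or the right partial factorization property, then $\Lat\A$ is a nest.
\end{lemma}

\begin{proof}
Let $M,N\in\Lat\A$. Suppose first that $\kappa(\A)<\infty$, and let $0<\varepsilon\le\frac12$. Put $D=P_M-P_N$. Since $D^2$ commutes with $P_M$ and $P_N$, its spectral subspaces $\HH_0$ and $\HH_1$, for $[0,\varepsilon^2]$ and $(\varepsilon^2,1]$, reduce both projections. Put $M_j=M\cap\HH_j$ and $N_j=N\cap\HH_j$. As $D$ is invertible on $\HH_1$, we have $M_1+N_1=\HH_1$ and $M_1\cap N_1=\{0\}$.

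Assume that $\dim M_1\le\dim N_1$, and let $J:M_1\to N_1$ be an isometry. Define a bounded invertible operator $S$ by
\[
S(h+m+n)=h+\varepsilon m+Jm+n,\qquad h\in\HH_0,\ m\in M_1,\ n\in N_1.
\]
It is the identity on $N$. A vector of $S(M)$ has the form $v=m_0+\varepsilon m+Jm$ with $m_0\in M_0$ and $m\in M_1$, and
\[
\dist(v,N)^2\le\varepsilon^2\bigl(\|m_0\|^2+\|m\|^2\bigr)\le4\varepsilon^2\|v\|^2.
\]
Take $U,V$ from \eqref{UV}. Then $U(M)\subseteq S(M)$ and $V(N)\subseteq N$. So for $u\in M$,
\[
\dist(u,N)=\dist(VUu,N)\le C\dist(Uu,N)\le2C^2\varepsilon\|u\|.
\]
If $\dim N_1\le\dim M_1$, we interchange $M$ and $N$. In either case
\[
\min\{\|P_{N^\perp}P_M\|,\|P_{M^\perp}P_N\|\}\le2C^2\varepsilon.
\]
Letting $\varepsilon\to0$, we get $M\subseteq N$ or $N\subseteq M$.

Now let $\A$ have the right partial factorization property, and suppose that $M$ and $N$ are not comparable. Choose $m\in M$, $m'\in N^\perp$, $n\in N$ and $n'\in M^\perp$ with $\langle m,m'\rangle=\langle n,n'\rangle=1$. Put $K=\{m',n'\}^\perp$. We have the direct sums
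\[
\HH=\mathbb Cm\dotplus\mathbb Cn\dotplus K,\qquad M=\mathbb Cm\dotplus(M\cap K),\qquad N=\mathbb Cn\dotplus(N\cap K).
\]
Given $0<t<1$, let $S$ be the invertible operator that fixes $K$ pointwise and sends $m,n$ to unit vectors $e,f\in K^\perp$ with $\langle e,f\rangle=t$. Then $P_{S(M)}P_{S(N)}P_{S(M)}e=t^2e$. Let $U$ be a co-isometry with $S^{-1}U,U^*S\in\A$. From $U(M)\subseteq S(M)$ and $U^*(S(M))\subseteq M$ we get $U^*P_{S(M)}=P_MU^*$, and likewise for $N$. Hence $t^2$ is an eigenvalue of $P_MP_NP_M$, with eigenvector $U^*e$. Since $t$ is arbitrary, this contradicts separability.
\end{proof}

The next lemma produces rank one operators where the nest has no atoms.

\begin{lemma}\label{corner}
Let $\A$ be norm closed with $\kappa(\A)<\infty$. Let $M\subseteq N$ belong to $\Lat\A$, with $\dim(N\ominus M)=\infty$. Then $x\otimes y\in\A$ for all $x\in M$ and $y\in N^\perp$.
\end{lemma}

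\begin{proof}
We may assume that $\|x\|=\|y\|=1$. Fix $0<\delta<1$. Choose mutually orthogonal infinite dimensional closed subspaces $W_1,W_2,\dots$ of $N\ominus M$. Let $X_i$ be a partial isometry with initial space $N^\perp$ and range in $W_i$, and put $t_i=2^iC/\delta$. Since $X_i^2=0$, the operator $S_i=I-t_iX_i$ has inverse $I+t_iX_i$. Take $U_i,V_i$ for $S_i$ as in \eqref{UV}, and put
\[
T_i=t_i^{-1}S_i^{-1}U_i\in\A,\qquad R_i=X_iU_i.
\]
Then $\|T_i-R_i\|\le2^{-i}\delta$, $\|R_i\|\le C$, and the range of $R_i$ lies in $W_i$. The operator $V_i\in\A S_i^{-1}$ leaves $N$ invariant, so $V_i^*y\in N^\perp$. Thus the vector $w_i=X_iV_i^*y\in W_i$ satisfies
\[
\|w_i\|\le C,\qquad R_i^*w_i=U_i^*V_i^*y=y.
\]
In particular $w_i\neq0$. So $W=[w_i:i\ge1]$ is infinite dimensional, and $P_WR_i=\|w_i\|^{-2}w_i\otimes y$.

For $w\in W$ we have $\sum_i|\langle w,w_i\rangle|^2\le C^2\|w\|^2$. Since the ranges of the $R_i$ are mutually orthogonal, the series
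\[
R(w)=\sum_i\langle w,w_i\rangle R_i,\qquad T(w)=\sum_i\langle w,w_i\rangle T_i
\]
converge in norm. We obtain $T(w)\in\A$ and
\begin{equation}\label{Rw}
P_WR(w)=w\otimes y,\quad\|R(w)\|\le C^2\|w\|,\quad\|T(w)-R(w)\|\le C\delta\|w\|.
\end{equation}

Next, let $Y$ be a partial isometry with initial space contained in $W$ and final space $M$. Then $Y^2=0$, so $S=I+\delta^{-1}Y$ is invertible. Take $U,V$ for $S$ as in \eqref{UV}. Then
\[
B=\delta VS=\delta V+VY\in\A.
\]
The operator $U\in S\A$ leaves $M$ invariant. So $w=Y^*Ux\in W$ satisfies $\|w\|\le C$ and $VYw=VUx=x$. Since $Y=YP_W$, \eqref{Rw} gives $VYR(w)=x\otimes y$. Therefore
\[
\|BT(w)-x\otimes y\|\le\delta C\|T(w)\|+C\|T(w)-R(w)\|\le(C^4+2C^3)\delta.
\]
As $BT(w)\in\A$ and $\delta$ is arbitrary, $x\otimes y\in\A$.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be a unital norm closed subalgebra of $\BH$ which has the bounded left factorization property or the right partial factorization property. Then $\mathcal N=\Lat\A$ is a nest, and
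\[
\Alg\mathcal N\cap\KH\subseteq\A\subseteq\Alg\mathcal N.
\]
If $\A$ is $\sigma$-weakly closed, then $\A=\Alg\mathcal N$. In particular, these conclusions hold if $\A$ is logmodular or has either partial factorization property.
\end{theorem}

\begin{proof}
By Lemma \ref{nest}, $\mathcal N$ is a nest. By (a) and (b), it suffices to prove that $x\otimes y\in\A$ whenever $\{0\}\ne N\in\mathcal N$, $x\in N$ and $y\perp N_-$.

Suppose first that $N_-\ne N$, and put $E=N\ominus N_-$. If $E'\subseteq E$ is a closed invariant subspace of $\A_E$, then $N_-\oplus E'\in\mathcal N$. So $\A_E$ is transitive. Theorem \ref{atom} gives $x_0\otimes y_0\in\A$ with $P_Ex_0\ne0$ and $P_Ey_0\ne0$. The subspace $[\A x_0]\in\mathcal N$ is not contained in $N_-$, so it contains $N$. The subspace $[\A^*y_0]^\perp\in\mathcal N$ does not contain $N$, so it is contained in $N_-$. Thus $x\in[\A x_0]$ and $y\in[\A^*y_0]$. Hence $x\otimes y$ is a norm limit of operators $A(x_0\otimes y_0)B$ with $A,B\in\A$, and it belongs to $\A$.

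Now suppose that $N_-=N$. Since $\A$ is norm closed, we may assume that $x\in M$ for some $M\subsetneq N$ in $\mathcal N$. There are infinitely many members of $\mathcal N$ between $M$ and $N$, so $\dim(N\ominus M)=\infty$. If $\kappa(\A)<\infty$, Lemma \ref{corner} finishes the proof. If $\A$ has the right partial factorization property, then so does $\Alg\mathcal N$, and $\mathcal N$ is countable by the theorem of Ji and Sun \cite{sun} quoted in the introduction. An interval of a nest which contains no atom is uncountable. Hence there is $K\in\mathcal N$ with $M\subseteq K_-\subsetneq K\subseteq N$. Then $x\in K$ and $y\perp K_-$, and the first case applies.
\end{proof}

We now complete the answer to Question \ref{q1}. Write $\operatorname{cond}(S)=\|S\|\,\|S^{-1}\|$. The implication (1)$\Rightarrow$(2) below is a standard consequence of the similarity theorem.

\begin{corollary}\label{c1}
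For a unital $\sigma$-weakly closed subalgebra $\A$ of $\BH$, the following are equivalent.
\begin{enumerate}
\item $\A$ is a nest algebra.
\item $\A$ is logmodular.
\item There are numbers $1\le r<s$ such that every invertible $S$ with $\operatorname{cond}(S)\le s$ admits $A\in\A^{-1}$ with $\operatorname{cond}(SA)\le r$.
\item $\kappa(\A)<\infty$.
\item $\kappa(\A)=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2). Davidson's similarity theorem \cite[Theorem 13.20]{dav} states that a dimension preserving order isomorphism between nests on $\HH$ is implemented by invertible operators arbitrarily close to unitaries. Let $\A=\Alg\mathcal N$ and let $S$ be invertible. Applying the theorem to $N\mapsto S(N)$, we get invertible $T_n$ with $T_nT_n^*\to I$ and $T_n(N)=S(N)$ for all $N\in\mathcal N$. Then $A_n=T_n^{-1}S\in\A^{-1}$ and $A_n^*A_n\to S^*S$.

The remark after Definition \ref{d2} shows that (2) implies (3) and (5). Clearly (5) implies (4), and (4) implies (1) by Theorem \ref{main}.

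(3)$\Rightarrow$(4). Let $\operatorname{cond}(S)>s$, and choose $0<\theta<1$ with $\operatorname{cond}(|S|^\theta)=s$. Take $A\in\A^{-1}$ with $\operatorname{cond}(|S|^\theta A)\le r$. Then
\[
\operatorname{cond}(SA)\le\operatorname{cond}(|S|^{1-\theta})\,r=\frac rs\operatorname{cond}(S).
\]
Repeating this finitely many times, we find $A\in\A^{-1}$ with $\operatorname{cond}(SA)\le s$. Thus $\kappa(\A)\le s$.
\end{proof}

We close with two examples which mark the limits of Theorem \ref{main}. The first shows that norm closedness does not give $\A=\Alg\Lat\A$.

\begin{example}
Let $N$ and $N^\perp$ be infinite dimensional, and let
\[
\A=\{A\in\BH:P_{N^\perp}AP_N\in\KH\}.
\]
This is a proper norm closed algebra. It is transitive because it contains $\KH$. It has the factorization property because it contains $\Alg\{N\}$.
\end{example}

The second shows that $BA=I$ cannot be replaced by $AB=I$ in Definition \ref{d2}, even for reflexive algebras and constants arbitrarily close to $1$.

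\begin{example}
With $r$ running over the positive rationals, put
\begin{gather*}
\HH=(\ell^2\oplus\ell^2)\oplus\bigoplus_r(\ell^2\oplus\ell^2),\\
M=(\ell^2\oplus0)\oplus\bigoplus_r\{u\oplus ru:u\in\ell^2\},\qquad
N=(0\oplus\ell^2)\oplus\bigoplus_r(\ell^2\oplus0).
\end{gather*}
The lattice of $\A=\Alg\{M,N\}$ is not a nest.

Let $S$ be invertible and $\varepsilon>0$. The subspaces $S(M)$ and $S(N)$ have zero intersection and dense sum. By Halmos' two subspaces theorem \cite{hal}, this pair is the orthogonal sum of a pair of orthogonal complements and a pair unitarily equivalent to $(\operatorname{graph}T,K\oplus0)$. Here $T$ is an injective positive selfadjoint operator on a Hilbert space $K$, and either summand may be absent. Choose a Borel function $g:(0,\infty)\to[1,1+\varepsilon]$ such that $tg(t)$ is always rational. Let $W$ be $I\oplus g(T)$ on $K\oplus K$ and the identity on the other summand.

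Then $W$ fixes $K\oplus0$ and carries the graph of $T$ onto that of $g(T)T$, which is diagonalizable with positive rational eigenvalues. So there is an isometry $Z$ on $\HH$ with $ZP_{WS(M)}=P_MZ$ and $ZP_{WS(N)}=P_NZ$. The operators $A=(WS)^{-1}Z^*$ and $B=ZWS$ belong to $\A$, and
\[
AB=I,\qquad\|SA\|\,\|BS^{-1}\|\le1+\varepsilon.
\]
Moreover, the co-isometry $U=Z^*$ satisfies $\|S^{-1}U-A\|\le\varepsilon\|S^{-1}\|$ and $\|U^*S-B\|\le\varepsilon\|S\|$. Thus right partial factorization with arbitrarily small error does not force $\A$ to be a nest algebra.
\end{example}

\end{document}
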